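# A short proof of Lindqvist's theorem on the time derivative in an obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindqvist proved that the solution of the obstacle problem for the evolutionary $p$-Laplace equation, $p\ge2$, with an obstacle in $W^{2,p}$, has a time derivative in $L^{p/(p-1)}_{\rm loc}$, and he identified this derivative. We obtain the derivative by inserting one explicit test function into the defining variational inequality. The proof uses no approximating problem, no uniqueness or comparison theorem, and no second spatial derivatives. It gives $u_t\in L^2$ on the whole cylinder, for every $p>1$.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be bounded and open, let $Q=\Omega\times(0,T)$, and let
$$\Gamma=(\Omega\times\{0\})\cup(\partial\Omega\times[0,T])$$
be the parabolic boundary. The symbol $\nabla$ denotes the spatial gradient. Double integrals and the norms $\|\cdot\|_q$ are taken over $Q$. For $1<p<\infty$ put
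$$p'=\frac p{p-1},\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad \Delta_pu=\operatorname{div}A(\nabla u).$$

For an obstacle $\psi\in C(\overline Q)$, the admissible class is
$$\mathcal F_\psi=\{v\in C(\overline Q):\ \nabla v\in L^p(Q),\ v\ge\psi\text{ in }Q,\ v=\psi\text{ on }\Gamma\}.$$
A function $u\in\mathcal F_\psi$ *solves the obstacle problem* if
$$\iint\Big(A(\nabla u)\cdot\nabla(\phi-u)+\phi_t\,(\phi-u)\Big)\ \ge\ \frac12\int_\Omega(\phi-u)^2(x,T)\,dx\tag{1}$$
for all $\phi\in\mathcal F_\psi\cap C^\infty(Q)$ with $\phi_t\in L^2(Q)$.

Definition 1 of [L] requires (1) for all "smooth" $\phi\in\mathcal F_\psi$. This is spelled out in [LP, §3] as $\phi\in C^\infty(Q)$ with $\phi_t\in L^{p'}(Q)$. Since $L^2(Q)\subset L^{p'}(Q)$ for $p\ge 2$, every solution in the sense of [L] is a solution in our sense.

We write $\Xi=\{(x,t)\in Q:u(x,t)=\psi(x,t)\}$ for the coincidence set.

**Theorem.** *Let $1<p<\infty$, and suppose that*
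$$\psi\in C(\overline Q),\qquad \psi_t\in L^2(Q),\qquad \nabla\psi,\ \nabla\psi_t\in L^p(Q).\tag{2}$$
*If $u$ solves the obstacle problem, then $u_t$ exists in Sobolev's sense, belongs to $L^2(Q)$, and satisfies*
$$\|u_t\|_2^2\le\|\psi_t\|_2^2+\frac2p\int_\Omega|\nabla\psi(x,0)|^p\,dx+2\|\nabla u\|_p^{p-1}\|\nabla\psi_t\|_p .\tag{3}$$
*In the open set $Q\setminus\Xi$ the distribution $\Delta_pu$ is an $L^2$ function, and almost everywhere*
$$u_t=\begin{cases}\psi_t&\text{in }\Xi,\\ \Delta_pu&\text{in }Q\setminus\Xi.\end{cases}\tag{4}$$

The integral in (3) is finite because (2) gives $\nabla\psi\in W^{1,p}(0,T;L^p(\Omega))\subset C([0,T];L^p(\Omega))$.

Lindqvist's main theorem [L, Theorem 2] asserts (4) and $u_t\in L^{p'}_{\rm loc}(Q)$ when $p\ge2$ and $\psi\in C(\overline Q)\cap W^{2,p}(Q)$. These hypotheses imply (2), and $p'\le2$, so the theorem above contains it.

### Previous results

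Lindqvist's proof regularizes the operator and uses the regularity theory and the strong convergence of the regularized solutions. It then estimates spatial difference quotients of $|\nabla u|^{(p-2)/2}\nabla u$, and finally crosses the free boundary by a cut-off argument. He mentions $u_t\in L^2_{\rm loc}$ and the range $p>2n/(n+2)$ as likely extensions.

A second route is to construct a solution with a square-integrable time derivative by time discretization. See Kenmochi [K] for the abstract theory, and Bögelein, Duzaar and Scheven [BDS] for regular time-dependent obstacles. One solves a sequence of elliptic problems, proves discrete estimates, passes to the limit, and identifies the limit with $u$ by a uniqueness theorem for (1). In view of this work, I do not claim the exponent $2$ as a new result.

Andersson, Lindgren and Shahgholian [ALS] give a short comparison argument for $u_t\in L^\infty$. It requires data that are Lipschitz in time and an initial datum with bounded $p$-Laplacian, so it does not cover Lindqvist's hypotheses.

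### What is new

The contribution is the direct proof in §2, which works on the given solution and constructs no other. We test (1) with the solution $\phi$ of the linear ordinary differential equation
$$\phi+h(\phi_t-\psi_t)=u,\qquad \phi(\cdot,0)=\psi(\cdot,0).$$
After one use of the monotonicity of $A$, inequality (1) becomes an energy inequality for $\phi$ in which neither $u$ nor $h$ appears. There are no error terms to estimate.

The ingredients are classical. Exponential averaging in time is a standard source of comparison functions in obstacle problems; in [LP] it is used to prove uniqueness. For problems without an obstacle and with time-independent data, Bögelein, Duzaar and Marcellini [BDM] use it, with convexity, to bound the time derivative. That is the closest precedent for our argument. Replacing $A(\nabla u)$ by $A(\nabla\phi)$ is Minty's device [M].

## 2. Proof of the theorem

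We first check the routine fact, noted in [LP, §3], that test functions need not be smooth. Let
$$\mathcal K=\{\phi\in\mathcal F_\psi:\phi_t\in L^2(Q)\}.$$

**Lemma.** *For every $\phi\in\mathcal K$,*
$$\iint\Big(A(\nabla u)\cdot\nabla(\phi-u)+\phi_t\,(\phi-u)\Big)\ge0.\tag{5}$$

*Proof.* We use the Meyers–Serrin approximation [MS], taken from above. The left side of (5) is continuous in $\phi$ for the norm $\|g\|=\sup|g|+\|g_t\|_2+\|\nabla g\|_p$.

Take a locally finite partition of unity $0\le\zeta_j\in C_c^\infty(Q)$, $j\ge1$. Let $\phi_j$ be a mollification of $\phi$ near $\operatorname{supp}\zeta_j$, and let $c_j=\max_{\operatorname{supp}\zeta_j}|\phi_j-\phi|$. Then $g_j=\zeta_j(\phi_j+c_j-\phi)$ is nonnegative, and $\|g_j\|\le2^{-j}\varepsilon$ if the mollification radius is small enough. The function
$$\phi+\sum_jg_j=\sum_j\zeta_j(\phi_j+c_j)$$
lies in $\mathcal K$ by the first expression and in $C^\infty(Q)$ by the second. It is within $\varepsilon$ of $\phi$. Insert it in (1) and let $\varepsilon\to0$. ∎

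**Step 1: the time derivative exists.** The function $w=u-\psi$ is continuous, nonnegative, and zero on $\Gamma$. For $h>0$ the same is true of
$$w_h(x,t)=\frac1h\int_0^te^{(s-t)/h}\,w(x,s)\,ds .$$
Put $\phi=\psi+w_h$. Since $w_h$ is a convolution in time with an approximate identity, $\phi\to u$ and $\nabla\phi\to\nabla u$ in $L^p(Q)$ as $h\to0$.

Differentiation gives $h\,\partial_tw_h=w-w_h$, that is,
$$\phi-u=h(\psi_t-\phi_t).\tag{6}$$
By (2) and (6), $\phi_t\in L^2(Q)$ and $\nabla\phi_t\in L^p(Q)$. In particular $\phi\in\mathcal K$.

Since $(A(b)-A(a))\cdot(b-a)\ge0$, inequality (5) remains true with $A(\nabla\phi)$ in place of $A(\nabla u)$. Substituting (6) and dividing by $h$, we get
$$\iint\phi_t^2+\iint A(\nabla\phi)\cdot\nabla\phi_t\ \le\ \iint\phi_t\psi_t+\iint A(\nabla\phi)\cdot\nabla\psi_t .\tag{7}$$

For almost every $x$, the map $t\mapsto\nabla\phi(x,t)$ is absolutely continuous with initial value $\nabla\psi(x,0)$. Hence
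$$\iint A(\nabla\phi)\cdot\nabla\phi_t=\frac1p\iint\partial_t|\nabla\phi|^p\ \ge\ -\frac1p\int_\Omega|\nabla\psi(x,0)|^p\,dx .$$
On the right of (7) use $2\phi_t\psi_t\le\phi_t^2+\psi_t^2$ and Hölder's inequality. This gives
$$\|\phi_t\|_2^2\le\|\psi_t\|_2^2+\frac2p\int_\Omega|\nabla\psi(x,0)|^p\,dx+2\|\nabla\phi\|_p^{p-1}\|\nabla\psi_t\|_p .$$
As $h\to0$, the right side tends to the right side of (3). So a subsequence of the $\phi_t$ converges weakly in $L^2(Q)$. Since $\phi\to u$, the limit is the Sobolev derivative $u_t$, and (3) holds.

**Step 2: the formula.** Let $\eta\in C_c^\infty(Q\setminus\Xi)$. By Step 1, $u\in\mathcal K$. Since $w$ has a positive minimum on $\operatorname{supp}\eta$, also $u+s\eta\in\mathcal K$ for small $|s|$. Insert this function in (5), divide by $s$, and let $s\to0$ from either side. We obtain
$$\iint\big(A(\nabla u)\cdot\nabla\eta+u_t\,\eta\big)=0 .$$
Thus in $Q\setminus\Xi$ the distribution $\Delta_pu$ is the $L^2$ function $u_t$.

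Finally, for almost every $x$ the nonnegative function $w(x,\cdot)$ is absolutely continuous, with derivative $u_t-\psi_t$ almost everywhere. Each of its zeros in $(0,T)$ is a minimum point, so the derivative vanishes there whenever it exists. Hence $u_t=\psi_t$ almost everywhere in $\Xi$. ∎

This completes the proof of the theorem, and hence of Lindqvist's main theorem.

## 3. Two complements

Neither is used above.

### Obstacles in $W^{2,p}$ when $p<2$

The hypothesis $\psi\in C(\overline Q)\cap W^{2,p}(Q)$ implies (2) for $1<p<2$ as well. Only $\psi_t\in L^2(Q)$ needs checking. For almost every $x$, the function $f=\psi(x,\cdot)$ belongs to $W^{2,1}(0,T)$, and
$$\int_0^T(f')^2=\big[ff'\big]_0^T-\int_0^Tff''\le\sup_Q|\psi|\int_0^T\Big(\frac2T|f'|+3|f''|\Big).$$
Here we used $\sup|f'|\le\int_0^T(T^{-1}|f'|+|f''|)$. Now integrate in $x$. The theorem therefore gives both extensions anticipated in [L], under the original hypothesis on the obstacle.

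### Spatial regularity

On the way to his main theorem, Lindqvist shows that $A(\nabla u)$ has spatial Sobolev derivatives, so that $\Delta_pu$ is a function on all of $Q$. Once $u_t\in L^2$ is known, his difference-quotient argument applies to $u$ itself and becomes short. We include it so that this information is also recovered.

**Proposition.** *Let $p\ge2$, let $\psi\in C(\overline Q)\cap W^{2,p}(Q)$, and let $u$ solve the obstacle problem. Put $F(\xi)=|\xi|^{(p-2)/2}\xi$. For every $\Omega'\Subset\Omega$,*
$$\nabla\big(F(\nabla u)\big)\in L^2(\Omega'\times(0,T)),\qquad \nabla\big(A(\nabla u)\big)\in L^{p'}(\Omega'\times(0,T)).$$
*Moreover, $u_t=\Delta_pu+(\psi_t-\Delta_p\psi)\chi_\Xi$ almost everywhere in $Q$.*

*Proof.* Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Omega'$. For small $y\in\mathbb R^n$ write $\delta f(x,t)=f(x+y,t)-f(x,t)$. Abbreviate $\delta A=\delta(A(\nabla u))$ and $\delta F=\delta(F(\nabla u))$. Constants $C$ below do not depend on $y$.

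Put
$$g=\zeta^2\delta w,\qquad \eta(x,t)=g(x,t)-g(x-y,t).$$
Since $w\ge0$, we have $\eta\ge-2w$. Also $\eta=0$ on $\Gamma$. Hence $u+s\eta\in\mathcal K$ for $0<s\le\frac12$. Insert this in (5), divide by $s$, let $s\to0$, and change variables:
$$\iint\big(\delta A\cdot\nabla g+g\,\delta u_t\big)\le0.$$
Now $u=w+\psi$ and $\iint g\,\delta w_t=\frac12\int_\Omega\zeta^2(\delta w)^2(x,T)\,dx\ge0$. Therefore
$$\begin{aligned}E:=\iint\zeta^2\,\delta A\cdot\delta\nabla u&\le\iint\zeta\,\delta A\cdot\big(\zeta\,\delta\nabla\psi-2\,\delta w\,\nabla\zeta\big)-\iint\zeta^2\,\delta w\,\delta\psi_t\\&\le C|y|\,\|\zeta\,\delta A\|_{p'}+C|y|^2,\end{aligned}\tag{8}$$
because $\nabla^2\psi$, $\nabla w$ and $\nabla\psi_t$ belong to $L^p(Q)\subset L^2(Q)$.

For $p\ge2$ we have the standard vector inequalities
$$|F(b)-F(a)|^2\le c_p\,(A(b)-A(a))\cdot(b-a),$$
$$|A(b)-A(a)|\le c_p\,(|a|+|b|)^{\frac{p-2}2}|F(b)-F(a)|.$$
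Together with Hölder's inequality, where $\frac1{p'}=\frac12+\frac{p-2}{2p}$, they give
$$\|\zeta\,\delta A\|_{p'}\le C\|\zeta\,\delta F\|_2\le CE^{1/2}.$$
By (8), $E\le C|y|^2$. Both norms are thus $O(|y|)$, and the difference-quotient characterization of Sobolev spaces gives the first assertion.

The gradient of a Sobolev function vanishes almost everywhere on the zero set of the function. Apply this on almost every time slice, first to $w$ and then to $A(\nabla u)-A(\nabla\psi)\in W^{1,p'}_{\rm loc}(\Omega)$. It follows that $\Delta_pu=\Delta_p\psi$ almost everywhere in $\Xi$. The last assertion now follows from (4). ∎
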